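\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\condi}{\overset{d}{\longrightarrow}}

\title{The Exact Price of Adaptivity for Linear Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When covariates are chosen from past responses, least squares need not be asymptotically normal. The adaptive linear estimating equations of Ying, Khamaru and Zhang restore normality, but their efficiency for a general multivariate design was left open. We determine the best efficiency that they can guarantee. Consider covariates in the unit ball of $\R^d$ whose Gram matrix $S_n$ has smallest eigenvalue at least $s\gg\log(n/s)$. We give explicit weights for which the estimator is asymptotically normal with variance $\frac d4\log(n/s)\,\sigma^2S_n^{-1}$. We prove that no weights computed from past data can guarantee less, so that both the factor $d$ and the constant $1/4$ are sharp. A second member of the same family of weights removes the factor $d$ when efficiency is measured by volume. A third gives finite sample confidence ellipsoids in which the usual log-determinant term is divided by nearly four. It leads to the exact first-order minimax risk over all estimators for $d\ge2$, namely $\frac{d-1}4\sigma^2\log(n/s)$. This is one quarter of the worst-case risk of least squares.
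\end{abstract}

\section{Introduction}

Bandit algorithms, sequential trials and feedback controllers choose each covariate after looking at earlier responses. The data they leave behind are often analyzed by someone who does not know the sampling rule. In a linear model with Gram matrix $S_n=\sum_{t\le n}x_tx_t^\top$, Lai and Wei~\cite{LW} proved that ordinary least squares (OLS) is consistent when $\lambda_{\min}(S_n)$ outgrows $\log\lambda_{\max}(S_n)$. Their proof of asymptotic normality needs much more: $S_n$ must be asymptotically non-random. Later work obtains normal limits from knowledge of the sampling probabilities~\cite{Hadad}, from partial adaptivity~\cite{Lin}, or from stability in the direction of interest~\cite{Shen}.

For arbitrary designs, the standard tool is the self-normalized bound of Abbasi-Yadkori, P\'al and Szepesv\'ari~\cite{APS}. It gives a confidence ellipsoid whose squared radius is a log-determinant, of order $d\log n$; see~\cite{WWR,Clerico} for refinements and other constructions. Lattimore~\cite{Lattimore} and Khamaru et al.~\cite{Khamaru} showed that this order cannot be improved. Hu and Simchi-Levi~\cite{HS} recently obtained a discrete-time analogue for kernel ridge regression, and Chen et al.~\cite{Chen} showed that for $d\ge2$ no useful bound is free of the scale of the design. These results identify orders of magnitude.

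\paragraph{Methods based on predictable weights:}
Online debiasing~\cite{Deshpande,Khamaru} adds a weighted correction to OLS in order to recover a normal limit. The estimator of~\cite{Khamaru} has variance proportional to $S_n^{-1}$, provided that three conditions linking the design to the tuning parameters hold (their Assumption~A3). The work closest to ours is that of Ying, Khamaru and Zhang~\cite{YKZ}, who introduced adaptive linear estimating equations (ALEE). For multi-armed bandits and a scalar autoregression, they bound the loss of efficiency by logarithmic factors. For general covariates, their Theorems~3.6 and~B.4 give normality, the first under a condition on the design and the second with the help of simulated noise. Neither theorem bounds the variance, and they ask how it compares with the best possible variance when $d>1$.

We answer this question. Suppose that $\|x_t\|\le1$ and $S_n\succeq sI$, and write $\ell=\log(n/s)$. All our upper bounds come from one recursion with a scalar parameter $\rho$.
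\begin{itemize}
\item With $\rho=1$ we obtain a normal limit for every design, without simulated noise. If $d$ is fixed and $s/\ell\to\infty$, the variance is $(d\ell/4)\sigma^2S_n^{-1}$ to first order (Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}). Growing dimension is also allowed.
\item No rule that computes weights from past data guarantees a smaller factor than $d\ell/4$, as long as $d=o(\ell)$ (Theorem~\ref{thm:lower}).
\item With $\rho>1$, the geometric mean of the inflation factors over the $d$ principal directions drops to $e\ell/4$. This is optimal up to the factor $e$ (Theorem~\ref{thm:volume}).
\item With $\rho<1$, the log-determinant in the bound of~\cite{APS} is divided by $(1+\rho)^2$ (Theorem~\ref{thm:finite}). As a consequence, the minimax risk over all estimators is $(d-1)\sigma^2\ell/4$ to first order (Theorem~\ref{thm:risk}).
\end{itemize}

\section{Background and problem set-up}

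We write $\|v\|$ for the Euclidean norm, $\|v\|_M^2=v^\top Mv$, and $e_1,\dots,e_d$ for the standard basis. Limits are taken as $n\to\infty$. Designs and tuning parameters may depend on $n$, and so may $d$ unless it is said to be fixed.

\subsection{Adaptive linear model}

We observe
\begin{equation}\label{eq:model}
y_t=x_t^\top\theta^*+\epsilon_t,\qquad t=1,\dots,n,
\end{equation}
where $\theta^*\in\R^d$ is unknown, $x_t$ is $\cF_{t-1}$-measurable and $\epsilon_t$ is $\cF_t$-measurable for some filtration $(\cF_t)$. For normal approximations we assume that, with constants $\delta\in(0,1]$ and $\kappa<\infty$,
\begin{equation}\label{eq:noise}
\E[\epsilon_t\mid\cF_{t-1}]=0,\qquad
\E[\epsilon_t^2\mid\cF_{t-1}]=\sigma^2,\qquad
\E[|\epsilon_t/\sigma|^{2+\delta}\mid\cF_{t-1}]\le\kappa .
\end{equation}
Put $S_t=\sum_{i\le t}x_ix_i^\top$. A \emph{design} specifies each $x_t$ as a measurable function of the earlier observations. For $s\ge1$, let $\cD(n,s)$ be the class of designs for which
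\[
\max_{t\le n}\|x_t\|\le1\qquad\text{and}\qquad S_n\succeq sI
\]
hold for every sequence of responses. Throughout, $\ell=\log(n/s)$.

\subsection{Adaptive linear estimating equations}

Let $w_t\in\R^d$ be $\cF_{t-1}$-measurable, and let $W$ and $X$ be the $n\times d$ matrices with rows $w_t^\top$ and $x_t^\top$. The ALEE estimator of~\cite{YKZ} solves $\sum_{t\le n}w_t(y_t-x_t^\top\hth)=0$. Hence
\begin{equation}\label{eq:pivot}
W^\top X(\hth-\theta^*)/\sigma=Z,\qquad\text{where}\quad Z=\sum_{t\le n}w_t\epsilon_t/\sigma .
\end{equation}
The stability condition of~\cite{YKZ} asks that $\|W^\top W-I\|_{\op}$ and $\max_t\|w_t\|$ tend to zero in probability. Our weights for normal inference will satisfy $W^\top W=I$ exactly. Lindeberg's classical replacement argument then applies in any dimension.

\begin{proposition}\label{prop:clt}
Assume~\eqref{eq:noise}, and suppose that $W^\top W=I$ and $\max_t\|w_t\|\le b$ for a non-random $b$.
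\begin{enumerate}
\item[(a)] If $b\to0$, then $a^\top Z\condi\cN(0,1)$ for any non-random unit vectors $a$. For fixed $d$, $Z\condi\cN(0,I)$.
\item[(b)] If $db^\delta\to0$, then $\Prob(\|Z\|^2\le\chi^2_{d,1-\alpha})\to1-\alpha$ for each $\alpha\in(0,1)$.
\item[(c)] If each $\epsilon_t$ is $\cN(0,\sigma^2)$ given $\cF_{t-1}$, then $Z\sim\cN(0,I)$ for all $n$ and $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_t$ be the partial sums of $Z$. The matrix $V_t=I-\sum_{i\le t}w_iw_i^\top$ is positive semidefinite and $\cF_{t-1}$-measurable. Take $\xi\sim\cN(0,I)$ and $g\sim\cN(0,1)$ independent of each other and of $\cF_n$, and put $Y_t=Z_{t-1}+V_t^{1/2}\xi$. Then $Y_t+w_tg$ has the law of $Z_{t-1}+V_{t-1}^{1/2}\xi$. Since $V_0=I$ and $V_n=0$, for bounded $h$,
\[
\E h(Z)-\E h(\xi)=\sum_{t\le n}\E\bigl[h(Y_t+w_t\epsilon_t/\sigma)-h(Y_t+w_tg)\bigr].
\]
In case (c) every term vanishes. In general, suppose that the second and third derivatives of $h$ have operator norm at most one. The second-order Taylor remainder at an increment $v$ is then at most $\|v\|^{2+\delta}$. The first two conditional moments of $\epsilon_t/\sigma$ and $g$ agree, and $\sum_t\|w_t\|^2=d$. Therefore
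\begin{equation}\label{eq:lindeberg}
|\E h(Z)-\E h(\xi)|\le(\kappa+2)\,d\,b^\delta .
\end{equation}
For (a), apply~\eqref{eq:lindeberg} to the scalar weights $a^\top w_t$ and trigonometric $h$, and use the Cram\'er--Wold device. For (b), bound the indicator of the ball above and below by smooth radial functions that differ from it only on a shell of small width $\eta$. Their derivative bounds depend only on $\eta$ and $\alpha$, and the density of $\|\xi\|$ is bounded uniformly in $d$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

The limits persist for a single noise sequence whose conditional moments merely have an almost surely finite supremum. To see this, keep the weights, replace $\epsilon_t$ by an independent $\cN(0,\sigma^2)$ variable whenever its conditional moment exceeds $\kappa$, and let $\kappa\to\infty$ after $n$. For fixed $d$, any consistent $\widehat\sigma$ may replace $\sigma$.

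By~\eqref{eq:pivot}, the asymptotic variance of $\hth$, in the sense of the normal pivot, is $\sigma^2H^{-1}$ with
\[
H=X^\top W(W^\top W)^{-1}W^\top X\preceq S_n .
\]
Normality is of little use if $H$ is nearly singular. We measure efficiency by
\begin{equation}\label{eq:affinity}
\cA^2=\lambda_{\min}(S_n^{-1/2}HS_n^{-1/2})\qquad\text{and}\qquad
\cG^2=\det(S_n^{-1/2}HS_n^{-1/2})^{1/d}.
\end{equation}
Here $\cA$ is the \emph{affinity} defined in~\cite{YKZ}, and $\cA^{-2}$ is the variance inflation in the worst direction. The quantity $\cG^{-d}$ is the factor by which the volume of the Wald ellipsoid exceeds that of the nominal OLS ellipsoid.

\section{Main results}

We would like $W^\top X$ to be proportional to a square root of $S_n$. Observation $t$ can change $W^\top X$ only by a matrix of the form $w_tx_t^\top$. The symmetric square root does not evolve in this way, but a suitably rotated one does. We place that root in a one-parameter family.

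Fix a non-random $\Sigma_0\succ0$ and $\rho\ge0$, and set
\[
\Sigma_t=\Sigma_0+S_t,\qquad q_t=x_t^\top\Sigma_{t-1}^{-1}x_t,\qquad
D_t=\log\frac{\det\Sigma_t}{\det\Sigma_0}=\sum_{i\le t}\log(1+q_i).
\]
Starting from $A_0=\Sigma_0^{1/2}$, define
\begin{equation}\label{eq:recursion}
u_t=\frac{A_{t-1}\Sigma_{t-1}^{-1}x_t}{1+\rho\sqrt{1+q_t}},\qquad
A_t=A_{t-1}+u_tx_t^\top .
\end{equation}
Each step takes $O(d^2)$ operations. For $\rho=1$, the recursion for $A_t^{-1}$ is Potter's square-root update from Kalman filtering~\cite{Potter}; the same reduced gain appears in ensemble filtering~\cite{WH}. Here we use the increments $u_t$ as weights.

\begin{lemma}\label{lem:identity}
For any sequence $(x_t)$, the matrices $A_t$ are invertible, and $P_t=A_t\Sigma_t^{-1}A_t^\top$ satisfies
\begin{equation}\label{eq:identity}
P_t=I+(1-\rho^2)\sum_{i\le t}u_iu_i^\top,\qquad
|\log\det P_t|\le\frac{|1-\rho|}{1+\rho}\,D_t .
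\end{equation}
If $\rho\ge1$, then $\|u_t\|\le1$. If $\rho=1$, then $A_t^\top A_t=\Sigma_t$ and $\|u_t\|^2\le\frac14\log(1+q_t)$.
\end{lemma}

\begin{proof}
Write $r=\sqrt{1+q_t}$. Then $A_{t-1}\Sigma_{t-1}^{-1}x_t=(1+\rho r)u_t$ and $A_t\Sigma_{t-1}^{-1}x_t=r(r+\rho)u_t$. The Sherman--Morrison formula gives
\[
P_t-P_{t-1}=\{2(1+\rho r)+(r^2-1)-(r+\rho)^2\}\,u_tu_t^\top=(1-\rho^2)u_tu_t^\top .
\]
Next, $\det A_t=\det A_{t-1}\cdot r(r+\rho)/(1+\rho r)\ne0$, so that $\det P_t/\det P_{t-1}=\{(r+\rho)/(1+\rho r)\}^2$. The function $\log\{(r+\rho)/(1+\rho r)\}$ vanishes at $r=1$. Its derivative with respect to $\log r$ is
\[
\frac{1-\rho^2}{1+\rho^2+\rho(r+1/r)},
\]
which is at most $|1-\rho|/(1+\rho)$ in absolute value. This proves~\eqref{eq:identity}.

If $\rho\ge1$, then $P_{t-1}\preceq I$, whence $\|u_t\|^2\le q_t/(1+r)^2=\tanh(\frac12\log r)$. This is at most $1$ and at most $\frac14\log(1+q_t)$. Finally, $\rho=1$ gives $P_t=I$, which is equivalent to $A_t^\top A_t=\Sigma_t$.
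\end{proof}

\subsection{Weights for general designs}

Let $p$ be a bounded non-increasing probability density on $[0,\infty)$, and put $c_t=4p(D_t)$ for $t\ge0$. The density determines how fast the weights are spent as information accrues. Choose an integer $k\ge1$ with $m=n-kd\ge0$. Run~\eqref{eq:recursion} with $\rho=1$, with $c_0\Sigma_0$ in place of $\Sigma_0$, and with $\sqrt{c_t}\,x_t$ in place of $x_t$. Call the resulting vectors $\widetilde u_t$, and set
\begin{equation}\label{eq:weights}
w_t=\sqrt{c_t}\,\widetilde u_t\qquad(t\le m).
\end{equation}
We shall see that $M=\sum_{t\le m}w_tw_t^\top\preceq I$. The last $kd$ observations supply the missing covariance:
\begin{equation}\label{eq:completion}
w_{m+(i-1)d+j}=k^{-1/2}(I-M)^{1/2}e_j\qquad(1\le i\le k,\ 1\le j\le d).
\end{equation}
Topping up the covariance is the idea behind Algorithm~1 of~\cite{YKZ}, which uses simulated noise for the purpose. When $S_n$ is invertible, define
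\[
\eta_0^2=\lambda_{\max}(S_n^{-1}\Sigma_0),\qquad
\eta_1^2=\lambda_{\max}\bigl(S_n^{-1}(S_n-S_m)\bigr).
\]

\begin{theorem}\label{thm:upper}
For every sequence of covariates, the weights~\eqref{eq:weights}--\eqref{eq:completion} are well defined and satisfy
\[
W^\top W=I,\qquad \|w_t\|^2\le\max\{p(0)\min(4,q_t),\,1/k\}.
\]
If $S_n$ is invertible, then
\begin{equation}\label{eq:affinity-bound}
\cA\ \ge\ 2\sqrt{p(D_n)}\,(1-\eta_1)-2\sqrt{p(0)}\,\eta_0-\eta_1 .
\end{equation}
In particular, if~\eqref{eq:noise} holds, $d$ is fixed and $p(0)+1/k\to0$, then $Z\condi\cN(0,I)$ with no condition on the design.
\end{theorem}

Taking $p$ to be uniform gives the variance exactly.

\begin{corollary}\label{cor:upper}
Suppose that $\ell\to\infty$, $k\to\infty$ and $kd^2\ell/s\to0$. Take $\Sigma_0=(s/\ell)I$, and let $p$ be the uniform density on $[0,d\bar\ell\,]$, where $\bar\ell=\log(1+n\ell/s)$. Uniformly over designs in $\cD(n,s)$ and over all responses,
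\begin{equation}\label{eq:exact-variance}
\Bigl\|\frac{d\ell}4\,S_n^{-1/2}HS_n^{-1/2}-I\Bigr\|_{\op}\longrightarrow0 .
\end{equation}
Under~\eqref{eq:noise}, Proposition~\ref{prop:clt} applies with $b=k^{-1/2}$ for large $n$. For fixed $d$ and consistent $\widehat\sigma$,
\[
W^\top X(\hth-\theta^*)/\widehat\sigma\condi\cN(0,I),\qquad
\frac4{d\ell\,\widehat\sigma^2}\|\hth-\theta^*\|_{S_n}^2\condi\chi^2_d .
\]
\end{corollary}

Both statements are proved in Section~\ref{app:upper}. We make three comments.

First, for fixed $d$ a suitable $k$ exists as soon as $s/\ell\to\infty$, which is essentially the consistency condition of~\cite{LW}. The lower bound $s$ is needed only for efficiency. The pivot $Z$ remains asymptotically normal if that bound is wrong.

Second, a decreasing $p$ adapts to the realized design. For $\beta>0$ let
\[
p(v)=\frac{\beta(\log2)^\beta}{(2+v)\log^{1+\beta}(2+v)} .
\]
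Take $\Sigma_0=s_0I$ with $s_0\to\infty$ and $k\to\infty$, and suppose that $\|x_t\|\le1$. Then $q_t\le1/s_0$, so Proposition~\ref{prop:clt}(a) applies. Moreover~\eqref{eq:affinity-bound} gives $\cA^2\ge(4-o_p(1))p(D_n)$ whenever $s_0+kd=o_p(p(D_n)\lambda_{\min}(S_n))$. This is the expression that Corollary~3.2 of~\cite{YKZ} gives for a single arm, with the logarithm of the normalized arm count replaced by $D_n$.

Third, the change of weights matters. For $d=1$ and $x_t\equiv1$, the weights in Theorem~3.6 of~\cite{YKZ} are asymptotic to $(s_0+t)^{-1/2}/\{1+\log(1+t/s_0)\}$. They inflate the variance by $\frac14\log^2(n/s_0)$, so they lose a second logarithm.

\subsection{A matching lower bound}

For multi-armed bandits the arms can be weighted separately, and no factor $d$ arises~\cite{YKZ}. One might hope for the same with general covariates. The next theorem rules this out. A \emph{weight rule} specifies each $w_t\in\R^d$ as a measurable function of $(x_1,y_1,\dots,x_{t-1},y_{t-1},x_t)$. It may depend on $n$, $s$ and $d$, but it is not told the design.

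\begin{theorem}\label{thm:lower}
Suppose that $\ell\to\infty$ and $d=o(\ell)$, and fix $\eta>0$. For all large $n$ and every weight rule, there is a design in $\cD(n,s)$ under which the inequalities
\begin{equation}\label{eq:impossible}
W^\top W\preceq I\qquad\text{and}\qquad X^\top WW^\top X\succeq\frac{4+\eta}{d\ell}\,S_n
\end{equation}
do not both hold, whatever the responses.
\end{theorem}

The theorem also covers rules that are only asymptotically stable. Suppose that $\|W^\top W-I\|_{\op}=o_p(1)$ along every sequence of designs in $\cD(n,s)$. Applying the theorem to $W/(1+\gamma)$, for a small fixed $\gamma>0$, gives designs under which $\Prob\{\cA^2\ge(4+2\eta)/(d\ell)\}\to0$. Together with Corollary~\ref{cor:upper}, this shows that the best affinity that can be guaranteed on $\cD(n,s)$ is
\[
\frac{2+o(1)}{\sqrt{d\log(n/s)}}\qquad\text{when } d=o(\ell)\text{ and } s/(d^2\ell)\to\infty .
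\]

The proof, in Section~\ref{app:lower}, has two ingredients. While a single coordinate is being sampled, Hardy's inequality forces the rule to spend weight along one particular direction. The design then passes to the next coordinate through a sequence of mixed covariates. A winding argument shows that this passage can be stopped at a moment when the new coordinate requires almost the same direction. One direction therefore pays for all $d$ coordinates.

\subsection{Volume of the confidence region}

The obstruction in Theorem~\ref{thm:lower} concerns the worst direction. It disappears on average.

\begin{theorem}\label{thm:volume}
Let $d$ be fixed and $\ell\to\infty$.
\begin{enumerate}
\item[(a)] Let $k$, $\Sigma_0$ and $\bar\ell$ be as in Corollary~\ref{cor:upper}. Run~\eqref{eq:recursion} with $\rho=(\bar\ell+1)/(\bar\ell-1)$, set $w_t=\sqrt{\rho^2-1}\,u_t$ for $t\le m$, and complete the weights by~\eqref{eq:completion}. Then $W^\top W=I$. Uniformly over $\cD(n,s)$ and all responses, $\max_t\|w_t\|\to0$ and $\cG^2\ge(4-o(1))/(e\ell)$.
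\item[(b)] Fix $\eta>0$. For all large $n$ and every weight rule, there is a design in $\cD(n,s)$ under which $W^\top W=I$ implies $\cG^2<(4+\eta)/\ell$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{app:volume}. By part (a), there is an asymptotically exact Wald region whose volume is at most that of an $S_n$-ellipsoid of squared radius $(e/4+o(1))\sigma^2\ell\,\chi^2_{d,1-\alpha}$.

\subsection{Finite sample bounds and the minimax risk}

In this subsection the noise is conditionally sub-Gaussian:
\begin{equation}\label{eq:subgaussian}
\E[e^{\lambda\epsilon_t}\mid\cF_{t-1}]\le e^{\lambda^2\sigma^2/2}\qquad(\lambda\in\R).
\end{equation}
Run~\eqref{eq:recursion} with $0\le\rho<1$. Let $\hth_t$ be the ALEE estimator with weights $u_1,\dots,u_t$, and let $\widetilde\theta_t=A_t^{-1}\sum_{i\le t}u_iy_i$. For $\rho=0$ these are OLS and ridge regression.

\begin{theorem}\label{thm:finite}
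Assume~\eqref{eq:subgaussian}, let $\alpha\in(0,1)$, and put
\[
R_t^2=\sigma^2\Bigl\{\frac{D_t}{(1+\rho)^2}+\frac{2\log(1/\alpha)}{1-\rho^2}\Bigr\}.
\]
The estimator $\hth_t$ is uniquely defined whenever $S_t\succ0$. With probability at least $1-\alpha$,
\[
\|\widetilde\theta_t-\theta^*\|_{\Sigma_t}\le R_t+\|\theta^*\|_{\Sigma_0}
\qquad\text{and}\qquad
\|\hth_t-\theta^*\|_{\Sigma_t}\le R_t+\|\hth_t-\theta^*\|_{\Sigma_0},
\]
the first for all $t$ and the second for all $t$ with $S_t\succ0$.
\end{theorem}

At $\rho=0$, the first inequality is the confidence ellipsoid of~\cite{APS}. When $D_t$ dominates, taking $\rho$ near one halves the radius. The lower bounds for ridge regression do not prevent this, because the center has moved. The next theorem shows that the factor of one half is the best possible.

\begin{theorem}\label{thm:risk}
Let the noise be i.i.d.\ $\cN(0,\sigma^2)$. Suppose that $d\ge2$, $\ell\to\infty$ and $\log d=o(\ell)$. With suprema taken over $\theta^*\in\R^d$ and designs in $\cD(n,s)$, and the infimum over all estimators,
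\begin{align}
\inf_{\hth}\ \sup\ \E\|\hth-\theta^*\|_{S_n}^2&=(1+o(1))\,\frac{d-1}4\,\sigma^2\ell,\label{eq:minimax}\\
\sup\ \E\|\hth_{\rm OLS}-\theta^*\|_{S_n}^2&=(1+o(1))\,(d-1)\,\sigma^2\ell .\label{eq:ols}
\end{align}
For fixed $\alpha\in(0,1/2)$, the right side of~\eqref{eq:minimax} is also the infimum of the non-random $R^2$ for which some region $\{\theta:\|\hth-\theta\|_{S_n}\le R\}$ has coverage $1-\alpha$ over the class. The upper bounds need only~\eqref{eq:subgaussian}. The lower bounds hold for a single design, which the estimator may know.
\end{theorem}

Theorems~\ref{thm:finite} and~\ref{thm:risk} are proved in Sections~\ref{app:finite} and~\ref{app:risk}. The order $d\log n$ is known from~\cite{APS,Khamaru,Lattimore}. From the last two papers we borrow the ideas of steering the covariates by a running estimate and of using a Bayes risk. The union bound over geometric scales in our upper bound is also standard; see~\cite{WWR}. What is added here is the exact constant and an estimator that attains it.

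\section{Discussion}

In fixed dimension, estimating equations that are asymptotically normal for every design inflate the variance by a factor of exactly $d\ell/4$ in the worst case. For $d\ge2$, the best possible risk among all estimators is $(d-1)\sigma^2\ell/4$. Both values are attained through the recursion~\eqref{eq:recursion}.

Three questions remain. First, Theorem~\ref{thm:lower} assumes $d=o(\ell)$, and we do not know the optimal affinity for larger $d$. Second, its design reacts to the weights. It extends to randomized rules whose seed the design can see, by conditioning on the seed, but it says nothing about hidden randomization. The lower bound in Theorem~\ref{thm:risk} has no such restriction. Third, the two bounds in Theorem~\ref{thm:volume} differ by the factor $e$.

\appendix
\section{Proofs}

Two of the proofs use Hardy's inequality~\cite[Theorem 326]{HLP}: for real numbers $z_1,\dots,z_N$,
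\begin{equation}\label{eq:hardy}
\sum_{i=1}^N\frac{(z_1+\dots+z_i)^2}{i^2}\le4\sum_{i=1}^Nz_i^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}}\label{app:upper}

Let $G_t=c_0\Sigma_0+\sum_{i\le t}c_ix_ix_i^\top$, and let $\widetilde A_t$ be the matrices produced by the rescaled recursion. By Lemma~\ref{lem:identity} and~\eqref{eq:weights},
\[
\widetilde A_t^\top\widetilde A_t=G_t,\qquad \sum_{t\le m}w_tx_t^\top=\widetilde A_m-\widetilde A_0 .
\]
The sequence $(c_t)$ is non-increasing, so $G_{t-1}\succeq c_t\Sigma_{t-1}$ and $c_tx_t^\top G_{t-1}^{-1}x_t\le q_t$. For $t\le m$, the lemma now gives $\|w_t\|^2\le c_t\le4p(0)$ and
\[
\|w_t\|^2\le\frac{c_t}4\log(1+q_t)=p(D_t)(D_t-D_{t-1})\le\int_{D_{t-1}}^{D_t}p(v)\,dv\le p(0)q_t .
\]
Summing the integrals shows that $\operatorname{tr}M\le1$, and so $M\preceq I$. The weights~\eqref{eq:completion} have squared norm at most $1/k$, and their outer products sum to $I-M$. Hence $W^\top W=I$.

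For $v\in\R^d$ we have $W^\top Xv=\widetilde A_mv-\widetilde A_0v+\sum_{t>m}w_tx_t^\top v$. The last sum has norm at most $\|v\|_{S_n-S_m}$, because $\|W\|_{\op}=1$. Thus
\begin{equation}\label{eq:two-sided}
\bigl|\,\|W^\top Xv\|-\|v\|_{G_m}\bigr|\le(\sqrt{c_0}\,\eta_0+\eta_1)\|v\|_{S_n}.
\end{equation}
Also $G_m\succeq c_n\Sigma_m$, and
\begin{equation}\label{eq:comparison}
(1-\eta_1)\|v\|_{S_n}\le\|v\|_{\Sigma_m}\le(1+\eta_0)\|v\|_{S_n}.
\end{equation}
Since $\cA=\min_{v\ne0}\|W^\top Xv\|/\|v\|_{S_n}$, these bounds give~\eqref{eq:affinity-bound}. The normal limit follows from Proposition~\ref{prop:clt}.

In the setting of the corollary, $D_n\le d\bar\ell$. Therefore $c_t=c=4/(d\bar\ell)$ for all $t$, and $G_m=c\Sigma_m$. Moreover
\[
\bar\ell/\ell\to1,\qquad \eta_0^2\le1/\ell\to0,\qquad \eta_1^2\le kd/s=o(c).
\]
Now~\eqref{eq:two-sided} and~\eqref{eq:comparison} give $\|W^\top Xv\|=(1+o(1))\sqrt c\,\|v\|_{S_n}$ uniformly in $v$, which is~\eqref{eq:exact-variance}. For large $n$ we have $p(0)q_t\le\ell/(sd\bar\ell)\le1/k$. The limit laws follow from Proposition~\ref{prop:clt} and Slutsky's theorem. \qed

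\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Put $L=d\ell/(4+\eta)$, so that $L\to\infty$ and $\sqrt L=o(\ell)$. Multiply all weights by $\sqrt L$, and let $F_t=\sum_{i\le t}w_ix_i^\top$. We must find a design under which
\begin{equation}\label{eq:rescaled}
W^\top W\preceq LI\qquad\text{and}\qquad F_n^\top F_n\succeq S_n
\end{equation}
never hold together. Define
\[
s'=\lceil\max(s,2L)\rceil,\quad K=\lceil24\pi\sqrt L\,\rceil+1,\quad B=2^{K+1}s',\quad
N=\Bigl\lfloor\frac n{d\,8^{K+1}}\Bigr\rfloor,\quad \tau=\sqrt{s'/N}.
\]
We have $s'\le3Ls$, and each of $K$, $\log L$ and $\log d$ is $o(\ell)$. Hence
\begin{equation}\label{eq:range}
\log\frac N{LB}\ge\ell-o(\ell).
\end{equation}
In particular $s'\le B\le N$ for large $n$.

\paragraph{The design.}
Begin by using each $e_j$ exactly $s'$ times. Then, for $j=1,\dots,d$, run the following phases.
\begin{itemize}
\item \emph{Growth phase $j$.} Use $e_j$ exactly $N$ times. The columns $F_te_i$ with $i\ne j$ do not change in this phase. Let $a_j$ be a unit vector orthogonal to them.
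\item \emph{Turning phase $j$, for $j<d$.} This consists of blocks $h=1,\dots,K$. Block $h$ uses the covariate $(e_j+2^{-h}\tau e_{j+1})/\sqrt2$ exactly $2\cdot8^hN$ times. The phase is \emph{cut short} as soon as $a_j^\top F_te_j$ vanishes or changes sign.
\end{itemize}
If $F_t^\top F_t\succeq S_t$ fails at some time $t\ge ds'$, abandon the schedule. After abandoning or finishing it, use $x_t=0$ until time $n$.

The matrix $F_t$ is a function of the data available when $x_{t+1}$ is chosen, so this is a design. The schedule takes at most $d(s'+N+\frac27\,8^{K+1}N)\le n$ steps. All covariates have norm at most one and $S_n\succeq s'I$. Thus the design belongs to $\cD(n,s)$.

Suppose that~\eqref{eq:rescaled} holds for some sequence of responses. Zero covariates change neither $F_t$ nor $S_t$, so the schedule was not abandoned. Consequently $\|w_t\|\le\sqrt L$ for all $t$, and
\begin{equation}\label{eq:sandwich}
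S_t\preceq F_t^\top F_t\preceq LS_t\qquad(t\ge ds').
\end{equation}
In particular, $F_t$ is invertible at these times and $a_j$ is unique up to sign.

\paragraph{Step 1: the cost of a growth phase.}
Let $\mathcal T_j$ be the set of times in growth phase $j$. After $i$ steps of this phase, $F_t^\top a_j=\alpha_ie_j$ for a scalar $\alpha_i$. The difference $\alpha_i-\alpha_0$ is the sum of $a_j^\top w_t$ over those $i$ steps.

At the start of the phase, $e_j^\top S_te_j\le s'+\sum_{h\le K}2^hs'\le B$. So $|\alpha_0|\le\sqrt{LB}$ by~\eqref{eq:sandwich}. The first inequality in~\eqref{eq:sandwich} is equivalent to $F_tS_t^{-1}F_t^\top\succeq I$, which gives $\alpha_i^2\,e_j^\top S_t^{-1}e_j\ge1$. Since $S_t\succeq ie_je_j^\top$, we conclude that $|\alpha_i|\ge\sqrt i$. By~\eqref{eq:hardy} and~\eqref{eq:range},
\begin{equation}\label{eq:growth}
\sum_{t\in\mathcal T_j}(a_j^\top w_t)^2
\ge\frac14\sum_{LB\le i\le N}\frac{(\sqrt i-\sqrt{LB})^2}{i^2}
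\ge\frac14\Bigl(\log\frac N{LB}-7\Bigr)\ge\frac{\ell-o(\ell)}4 .
\end{equation}

\paragraph{Step 2: reduction of a turning phase to the plane.}
The columns $F_te_i$ with $i\notin\{j,j+1\}$ are constant during turning phase $j$. Let $\Pi$ be a $2\times d$ matrix whose rows form an orthonormal basis of their orthogonal complement, with first row $\pm a_j^\top$. Put $C_t=\Pi F_t[e_j,e_{j+1}]$. Let $T_t$ be the $2\times2$ Schur complement of $S_t$ on the coordinates $j,j+1$. Minimizing the quadratic forms in~\eqref{eq:sandwich} over the other $d-2$ coordinates gives
\begin{equation}\label{eq:plane}
T_t\preceq C_t^\top C_t\preceq LT_t .
\end{equation}
If $\bar x_t\in\R^2$ consists of coordinates $j,j+1$ of $x_t$, then within the phase
\[
T_t=T_{t-1}+\bar x_t\bar x_t^\top,\qquad C_t=C_{t-1}+\Pi w_t\bar x_t^\top .
\]
Before this phase, coordinate $j+1$ has appeared only in the first $ds'$ steps. So $T_t$ starts as a diagonal matrix, with first entry in $[N,N+B]\subset[N,2N]$ and second entry $s'$.

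We have $\det C_t=(1+\bar x_t^\top C_{t-1}^{-1}\Pi w_t)\det C_{t-1}$, and $|\bar x_t^\top C_{t-1}^{-1}\Pi w_t|\le\sqrt{L/s'}<1$ by~\eqref{eq:plane}. Hence $\det C_t$ keeps its sign. Choose the signs of the rows of $\Pi$ so that $\det C_t>0$, and so that $(C_t)_{11}>0$ at the start of the phase. The latter is possible because $\alpha_N\ne0$.

\paragraph{Step 3: every turning phase is cut short.}
Suppose instead that $(C_t)_{11}>0$ through the end of block $K$. Then the first column of $C_t$ always has a polar angle $\phi_t\in(-\pi/2,\pi/2)$. Put
\[
v_h=\bigl(-2^{-h}/\sqrt N,\ 1/\sqrt{s'}\bigr)^\top .
\]
The second coordinate of $v_h$ is positive and $\det C_t>0$. Therefore $C_tv_h$ has a polar angle in $(\phi_t,\phi_t+\pi)\subset(-\pi/2,3\pi/2)$. The vector $v_h$ is orthogonal to $\bar x_t$ throughout block $h$, so $C_tv_h$ is the same just before that block and at its end. Let $\psi_h$ be the unique polar angle of this common vector in $(-\pi/2,3\pi/2)$.

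Now let $C$ and $T$ be the matrices at the end of block $h<K$. The angles $\psi_h$ and $\psi_{h+1}$ are those of $Cv_h$ and $Cv_{h+1}$, so they lie in one open interval of length $\pi$. Also $\det[v_{h+1},v_h]=2^{-h-1}/\sqrt{Ns'}>0$. It follows that $\psi_h>\psi_{h+1}$ and
\begin{equation}\label{eq:angle}
\psi_h-\psi_{h+1}\ge\sin(\psi_h-\psi_{h+1})
=\frac{\det C\,\det[v_{h+1},v_h]}{\|Cv_h\|\,\|Cv_{h+1}\|}
\ge\frac{\sqrt{\det T}\,\det[v_{h+1},v_h]}{\sqrt L\,\|v_h\|_T\|v_{h+1}\|_T}.
\end{equation}
The last step holds because, by~\eqref{eq:plane}, the ratio of the smaller to the larger singular value of $CT^{-1/2}$ is at least $L^{-1/2}$. For $l\in\{h,h+1\}$,
\[
\|v_l\|_T^2\le2\cdot4^{-l}+1+\sum_{i=1}^h8^i(2^{-i}-2^{-l})^2\le\frac32+\sum_{i=1}^h2^i\le2^{h+1}.
\]
For $h\ge2$, keeping only blocks $h-1$ and $h$ gives
\[
\det T\ge8^{2h-1}N^2(2^{-h}\tau)^2=2^{4h-3}Ns' .
\]
For $h=1$, the same bound follows from $\det T\ge8Ns'$. Substituting in~\eqref{eq:angle}, we obtain
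\[
\psi_h-\psi_{h+1}\ge2^{-7/2}L^{-1/2}>\frac1{12\sqrt L}.
\]
Thus $\psi_1-\psi_K>(K-1)/(12\sqrt L)\ge2\pi$. This is impossible, since all the $\psi_h$ lie in an interval of length $2\pi$.

\paragraph{Step 4: the costs add up in one direction.}
Consider the time $t$ at which turning phase $j$ is cut short. The entry $(C_t)_{11}$ has just reached or crossed zero, so $|(C_t)_{11}|\le\|w_t\|\le\sqrt L$. By~\eqref{eq:plane}, the first column of $C_t$ has norm at least $\sqrt N$. The vector $a_{j+1}$ lies in the row space of $\Pi$, and $\Pi a_{j+1}$ is orthogonal to that column. Hence the sine of the angle between the lines spanned by $a_j$ and $a_{j+1}$ is at most $\sqrt{L/N}$.

With suitable signs, it follows that $\|a_j-a_1\|\le2d\sqrt{L/N}$ for every $j$. Since $\|W\|_{\op}\le\sqrt L$, inequality~\eqref{eq:growth} gives
\[
\Bigl(\sum_{t\in\mathcal T_j}(a_1^\top w_t)^2\Bigr)^{1/2}\ge\frac12\sqrt{\ell-o(\ell)}-\frac{2dL}{\sqrt N}.
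\]
The last term tends to zero, because $dL\le\ell^3$ and $N\ge e^{\ell-o(\ell)}$. Summing over the disjoint sets $\mathcal T_j$ yields
\[
L\ge a_1^\top W^\top Wa_1\ge(1-o(1))\,d\ell/4 .
\]
None of the error terms depends on the rule or the responses. For large $n$ this contradicts $L=d\ell/(4+\eta)$. \qed

\subsection{Proof of Theorem~\ref{thm:volume}}\label{app:volume}

(a) Here $(\rho-1)/(\rho+1)=1/\bar\ell$, and $c=\rho^2-1=(4+o(1))/\ell$. Lemma~\ref{lem:identity} gives $M=I-P_m\preceq I$ and $\|w_t\|^2\le c$ for $t\le m$. So~\eqref{eq:completion} is well defined, $W^\top W=I$, and $\max_t\|w_t\|^2\le\max(c,1/k)\to0$. The lemma also gives $P_m\preceq I$ and $\det P_m\ge\exp(-D_m/\bar\ell)\ge e^{-d}$.

The decomposition leading to~\eqref{eq:two-sided} shows that
\[
c^{-1/2}W^\top XS_n^{-1/2}=(A_m\Sigma_m^{-1/2})(\Sigma_m^{1/2}S_n^{-1/2})+E,\qquad
\|E\|_{\op}\le\eta_0+\eta_1/\sqrt c=o(1).
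\]
The first factor on the right has norm at most one and squared determinant $\det P_m$. By~\eqref{eq:comparison}, all singular values of the second factor tend to one. As $d$ is fixed, the left side has squared determinant at least $e^{-d}-o(1)$. Therefore $\cG^2\ge c(1-o(1))/e$.

(b) Let the design cycle through $e_1,\dots,e_d$ at most $\lfloor n/d\rfloor$ times. After $i$ cycles the Gram matrix is $iI$. Let $F^{(i)}$ be the value of $\sum_tw_tx_t^\top$ at that time. Stop at the first $i\ge s$ for which
\[
\|F^{(i)}\|_{\rm F}^2<di(4+\eta)/\ell ,
\]
and use zero covariates once the cycling has ended. Suppose that $W^\top W=I$. Applying~\eqref{eq:hardy} to each matrix entry gives $\sum_i\|F^{(i)}\|_{\rm F}^2/i^2\le4\|W\|_{\rm F}^2=4d$. Since $\sum_{s\le i\le n/d}1/i=(1+o(1))\ell$, the stopping condition must be met when $n$ is large. At that cycle, the inequality of arithmetic and geometric means gives $\cG^2\le\|F^{(i)}\|_{\rm F}^2/(di)<(4+\eta)/\ell$. \qed

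\subsection{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

We use Theorem~1 of~\cite{APS}. It states that, under~\eqref{eq:subgaussian}, for $\cF_{t-1}$-measurable vectors $v_t$ and $V_t=I+\sum_{i\le t}v_iv_i^\top$, with probability at least $1-\alpha$,
\[
\Bigl\|\sum_{i\le t}v_i\epsilon_i\Bigr\|_{V_t^{-1}}^2\le\sigma^2\{\log\det V_t+2\log(1/\alpha)\}\qquad\text{for all }t .
\]
Take $v_t=\sqrt{1-\rho^2}\,u_t$. By~\eqref{eq:identity}, $V_t=P_t$ and $\log\det P_t\le D_t(1-\rho)/(1+\rho)$. Dividing by $1-\rho^2$, we find that $\zeta_t=\sum_{i\le t}u_i\epsilon_i$ satisfies $\|\zeta_t\|_{P_t^{-1}}\le R_t$ for all $t$ on this event.

The definition of $P_t$ and the inequality $P_t\succeq I$ give
\[
\|A_tv\|_{P_t^{-1}}=\|v\|_{\Sigma_t},\qquad \|A_0v\|_{P_t^{-1}}\le\|v\|_{\Sigma_0}\qquad(v\in\R^d).
\]
In particular, $\sum_{i\le t}u_ix_i^\top=A_t-A_0$ is invertible when $S_t\succ0$. The two estimators satisfy
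\[
A_t(\widetilde\theta_t-\theta^*)=\zeta_t-A_0\theta^*,\qquad
A_t(\hth_t-\theta^*)=\zeta_t+A_0(\hth_t-\theta^*).
\]
Take $P_t^{-1}$-norms and apply the triangle inequality. \qed

\subsection{Proof of Theorem~\ref{thm:risk}}\label{app:risk}

By scaling we may take $\sigma=1$. Put $\Lambda=(d-1)\ell$.

\paragraph{Upper bounds.}
For $0\le j\le J=\lfloor\log_2(n/s)\rfloor$, let $\hth^{(j)}$ be the estimator $\hth_n$ of Theorem~\ref{thm:finite} with $\Sigma_0=2^js\ell^{-2}I$. Set $\hth=\hth^{(j)}$ for the index $j$ with $2^js\le\lambda_{\min}(S_n)<2^{j+1}s$. For this index, $\|v\|_{\Sigma_0}\le\|v\|_{S_n}/\ell$ for all $v$. Treating the smallest eigenvalue of $S_n$ separately, we also have
\[
D_n\le\bar D:=(d-1)\log(1+\ell^2e^\ell)+\log(1+2\ell^2)=(1+o(1))\Lambda .
\]
Apply Theorem~\ref{thm:finite} to each of the $J+1$ choices at level $\alpha/(J+1)$. With probability at least $1-\alpha$,
\begin{equation}\label{eq:grid}
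(1-1/\ell)^2\|\hth-\theta^*\|_{S_n}^2\le\frac{\bar D}{(1+\rho)^2}+\frac{2\log(J+1)+2\log(1/\alpha)}{1-\rho^2}.
\end{equation}
The estimator does not depend on $\alpha$. Integrating over $\alpha$ therefore gives the same bound in expectation, with $\log(1/\alpha)$ replaced by $1$.

For $\rho=1-\ell^{-1/2}$ and fixed $\alpha$, the right side of~\eqref{eq:grid} is $(1+o(1))\Lambda/4+O(\sqrt\ell\log\ell)$. This proves the upper bounds on the minimax risk and on the radius. For $\rho=0$, every $\hth^{(j)}$ equals OLS, and we obtain the upper bound in~\eqref{eq:ols}.

\paragraph{The design for the lower bounds.}
Let $s_1=\lceil s\rceil$, $t_0=ds_1$ and $\lambda=d\ell s_1$. Put $\Sigma_t=\lambda I+S_t$ and $\mu_t=\Sigma_t^{-1}\sum_{i\le t}x_iy_i$. In the first $t_0$ steps, use each $e_j$ exactly $s_1$ times. For $t_0<t\le n$, choose $x_t$ so that
\begin{equation}\label{eq:orthogonal}
\|x_t\|\le1,\qquad x_t^\top\mu_{t-1}=0,\qquad x_t^\top\Sigma_{t-1}^{-1}x_t=q_t:=\frac{d-1}{d\lambda+t}.
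\end{equation}
To see that this is possible, note that the second smallest eigenvalue of $\Sigma_{t-1}$ is at most $\operatorname{tr}(\Sigma_{t-1})/(d-1)\le1/q_t$. The span of two lowest eigenvectors contains a unit vector orthogonal to $\mu_{t-1}$, and shrinking that vector gives~\eqref{eq:orthogonal}. Breaking ties in a fixed measurable way, we obtain a design in $\cD(n,s)$.

Let $\Prob_0$ be the law of the data when $\theta^*=0$. Let $\Prob_\pi$ be the law when $\theta^*$ is drawn from $\cN(0,\lambda^{-1}I)$. Under $\Prob_\pi$, the posterior at time $t$ is $\cN(\mu_t,\Sigma_t^{-1})$.

\paragraph{The two data laws are close.}
Under $\Prob_0$ the responses are i.i.d.\ standard normal. Under $\Prob_\pi$ the first $t_0$ responses form a centered Gaussian vector. Its covariance has $d$ eigenvalues equal to $1+s_1/\lambda$, and the others equal one. By~\eqref{eq:orthogonal}, each later $y_t$ is $\cN(0,1+q_t)$ given the past. We have $\mathrm{KL}(\cN(0,1+q)\,\|\,\cN(0,1))\le q^2/4$ and $\sum_{t>t_0}q_t^2\le d/\lambda\le1/\ell$. So the Kullback--Leibler divergence between the data laws is at most
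\[
\frac14\Bigl(\frac{ds_1^2}{\lambda^2}+\sum_{t>t_0}q_t^2\Bigr)\le\frac1\ell .
\]
By Pinsker's inequality, their total variation distance is $o(1)$.

\paragraph{The two parameters are far apart.}
Let $Q_t=\|\mu_t\|_{\Sigma_t}^2$. The Sherman--Morrison formula and $x_t^\top\mu_{t-1}=0$ give $Q_t=Q_{t-1}+q_ty_t^2/(1+q_t)$ for $t>t_0$. Under $\Prob_\pi$, therefore, $Q_n\ge\sum_{t>t_0}q_tg_t^2$ with $g_t$ i.i.d.\ standard normal. This sum has variance at most $2/\ell$ and mean
\[
\sum_{t>t_0}q_t\ge(d-1)\log\frac{d\lambda+n+1}{d\lambda+t_0+1}\ge(d-1)\{\ell-\log(6d^2\ell)\}=(1-o(1))\Lambda .
\]
Hence $Q_n\ge(1-o_p(1))\Lambda$. Furthermore $\|\mu_n\|_{S_n}^2=Q_n-\lambda\|\mu_n\|^2$, while
\[
\lambda\E_\pi\|\mu_n\|^2\le\lambda\E_\pi\|\theta^*\|^2=d,\qquad
\E_\pi\|\theta^*-\mu_n\|_{S_n}^2\le\E_\pi\|\theta^*-\mu_n\|_{\Sigma_n}^2=d .
\]
Since $d=o(\Lambda)$, it follows that
\begin{equation}\label{eq:far}
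\|\theta^*\|_{S_n}\ge(1-o_p(1))\sqrt\Lambda\qquad\text{under }\Prob_\pi .
\end{equation}

\paragraph{Conclusion.}
Let $\hth$ be any estimator, possibly randomized, and put $U=\|\hth\|_{S_n}$ and $V=\|\hth-\theta^*\|_{S_n}$. By~\eqref{eq:far}, $U+V\ge(1-o_p(1))\sqrt\Lambda$ under $\Prob_\pi$, with an error term that does not depend on $\hth$. Consequently
\[
\E_\pi\min(U^2,\Lambda)+\E_\pi\min(V^2,\Lambda)\ge(1-o(1))\Lambda/2 .
\]
The variable $U$ is computed from the data and the estimator's own randomness. By the total variation bound, the first term is at most $\E_0U^2+o(\Lambda)$. Both $\E_0U^2$ and $\E_\pi V^2$ are bounded by the maximal risk of $\hth$. This proves the lower bound in~\eqref{eq:minimax}.

Next, suppose that a region with $R^2\le(1-\eta)\Lambda/4$, for a fixed $\eta>0$, has coverage $1-\alpha$. Then $\Prob_\pi(V\le R)\ge1-\alpha$ and $\Prob_\pi(U\le R)\ge1-\alpha-o(1)$. By~\eqref{eq:far}, the two events occur together with probability $o(1)$. For $\alpha<1/2$ this is impossible when $n$ is large.

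Finally, $\|\hth_{\rm OLS}\|_{S_n}^2\ge Q_n$ because $S_n^{-1}\succeq\Sigma_n^{-1}$. The bound $Q_n\ge(1-o_p(1))\Lambda$ transfers from $\Prob_\pi$ to $\Prob_0$ by total variation. This gives the lower bound in~\eqref{eq:ols}. \qed

\end{document}
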